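\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\L}{\mathscr L}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathfrak M}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdw}{\partial\Omega}
\newcommand{\usup}{\overline u}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Moderate solutions without kernel estimates]{Moderate solutions of semilinear elliptic equations with Hardy potential: existence without kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^N$ be a bounded smooth domain, $\delta=\dist(\cdot,\bdw)$, $q>1$ and $\mu<1/4$. Marcus and Moroz proved that the equation
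$$-\Delta u-\mu\delta^{-2}u+u^q=0$$
has a positive solution in $\Omega$ with normalised boundary trace $\nu\ne0$ whenever the local Martin integral of $\nu$ belongs to a natural weighted $L^q$ space. This holds even when $\mu$ exceeds the Hardy constant of $\Omega$. We give a short proof of their theorem. The solution is constructed below one explicit supersolution, and its trace is identified by a first order differential inequality for integrals over the level sets of $\delta$. The argument dispenses with the two-sided estimates of the Green and Martin kernels, with the auxiliary nonlinear problems in a boundary strip, and with the Keller--Osserman estimate.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction.}
This note concerns the boundary value problem with measure data for the equation
\begin{equation*}\tag{$P_\mu$}\label{P}
-\L_\mu u+|u|^{q-1}u=0\quad\text{in }\Omega,\qquad \L_\mu:=\Delta+\frac{\mu}{\delta^2}.
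\end{equation*}
Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class $C^2$, $\delta(x):=\dist(x,\bdw)$, $q>1$ and $-\infty<\mu<1/4$.

For $\mu=0$ we refer to the book \cite{MV}. The study of \eqref{P} with $\mu\neq0$ began with Bandle, Moroz and Reichel \cite{BMR}. Measure data were treated by Marcus and Nguyen \cite{MN} for $\mu$ below the Hardy constant of $\Omega$, and by Gkikas and V\'eron \cite{GV}, who included $\mu=1/4$ in convex domains. Marcus and Moroz \cite{MM} obtained existence in every smooth domain for every $\mu<1/4$. Our purpose is to give a simpler proof of their existence theorem.

We keep the notation of \cite{MM}. The roots of $\alpha(1-\alpha)=\mu$ are
$$\alpha_\pm:=\tfrac12\pm\sqrt{\tfrac14-\mu},\qquad\text{so that}\qquad \alpha_+-\alpha_-=2\alpha_+-1>0.$$
The following are subsets of $\Omega$:
$$\Omega_s:=\{\delta<s\},\quad \Omega_{t,s}:=\{t<\delta<s\},\quad D_s:=\{\delta>s\},\quad \Sigma_s:=\{\delta=s\}.$$
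A function $w$ is called $\L_\mu$-harmonic if $\L_\mu w=0$, and $\L_\mu$-superharmonic if $\L_\mu w\le0$. Since the potential is locally Lipschitz, $\L_\mu$-harmonic functions are of class $C^2$. We write $L^q_{\delta^{\alpha_+}}$ for the Lebesgue space of the measure $\delta^{\alpha_+}dx$, and $\M^+(\bdw)$ for the set of finite nonnegative Borel measures on $\bdw$.

\subsection{The Hardy constant and the Martin kernel of a strip.}
The best constant $C_H(\Omega)$ in Hardy's inequality may be smaller than $1/4$ \cite{MMP}. If $\mu>C_H(\Omega)$, no positive function is $\L_\mu$-superharmonic in all of $\Omega$. In thin strips, however, Hardy's inequality holds with constant $1/4$. Consequently there is $\bar\rho=\bar\rho(\Omega)>0$ such that $-\L_\mu$ has a minimal positive Green function $G$ in $\Omega_\rho$ for all $\rho\in(0,\bar\rho]$ and $\mu<1/4$. We take $\bar\rho$ as in \cite{MM}; its size plays no role below.

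Fix a reference point $x_0\in\Omega_\rho$. The Martin kernel and the Martin integral of $\nu\in\M^+(\bdw)$ are
\begin{equation}\label{Martin}
K(x,y):=\lim_{z\to y}\frac{G(x,z)}{G(x_0,z)},\qquad
\K_\mu^{\Omega_\rho}[\nu](x):=\int_{\bdw}K(x,y)\,d\nu(y),
\end{equation}
for $x\in\Omega_\rho$, $y\in\bdw$. The limit exists by Ancona \cite{An}. By Harnack's inequality it is locally uniform in $x$, and $\K_\mu^{\Omega_\rho}[\nu]$ is a nonnegative $\L_\mu$-harmonic function in $\Omega_\rho$. If $\Omega_\rho$ is disconnected, all this is understood in each component separately. These facts are needed to formulate the problem, and we use nothing else from Martin theory.

\subsection{Normalised boundary trace.}
The following notion is due to \cite{MN} and, in this local form, to \cite{MM}.

\begin{definition}
A Borel function $u$ in $\Omega$ has \emph{normalised boundary trace} $\nu\in\M^+(\bdw)$, written $\mathrm{tr}^*_{\bdw}(u)=\nu$, if for some $\rho\in(0,\bar\rho]$
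$$\lim_{\eps\to0}\frac1{\eps^{\alpha_-}}\int_{\Sigma_\eps}\big|u-\K_\mu^{\Omega_\rho}[\nu]\big|\,dS=0.$$
\end{definition}

The boundary value problem is then
\begin{equation*}\tag{$P_\mu^\nu$}\label{Pnu}
-\L_\mu u+|u|^{q-1}u=0\quad\text{in }\Omega,\qquad \mathrm{tr}^*_{\bdw}(u)=\nu.
\end{equation*}

\subsection{Main results.}
The theorem to be proved is \cite[Theorem 1.9]{MM}, which reappears there as Theorems 1.11 and 3.7. (We follow the numbering of the arXiv version.)

\begin{theorem}[Marcus--Moroz]\label{main}
Let $\mu<1/4$, $q>1$ and $\nu\in\M^+(\bdw)\setminus\{0\}$. If $\K_\mu^{\Omega_\rho}[\nu]\in L^q_{\delta^{\alpha_+}}(\Omega_\rho)$ for some $\rho\in(0,\bar\rho]$, then \eqref{Pnu} has a positive solution.
\end{theorem}

We derive it from a statement in which no kernel appears.

\begin{theorem}\label{general}
Let $\mu<1/4$, $q>1$ and $\rho>0$. Suppose that $h\in L^q_{\delta^{\alpha_+}}(\Omega_\rho)$ is nonnegative and $\L_\mu$-harmonic in $\Omega_\rho$. Then \eqref{P} has a nonnegative solution $u\in C^2(\Omega)$ such that $u\le h+C\delta^{\alpha_+}$ near $\bdw$ and
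\begin{equation}\label{trace}
\lim_{\eps\to0}\frac1{\eps^{\alpha_-}}\int_{\Sigma_\eps}|u-h|\,dS=0.
\end{equation}
\end{theorem}

In the subcritical range the integrability hypothesis can also be checked without kernel estimates. This recovers the existence part of \cite[Proposition 1.12]{MM}.

\begin{corollary}\label{subcritical}
Let $\mu<1/4$ and $1<q<q_{\mu,c}:=\frac{N+\alpha_+}{N-1-\alpha_-}$. Then \eqref{Pnu} has a positive solution for every $\nu\in\M^+(\bdw)\setminus\{0\}$.
\end{corollary}

The proof of Theorem \ref{main} in \cite{MM} starts from two-sided estimates of the Martin kernel in the strip. These rest on the boundary Harnack principle and on the Green function bounds of Filippas, Moschini and Tertikas \cite{FMT}. Kernel estimates are then used to show that Green potentials have zero trace, and to solve a family of nonlinear problems in $\Omega_\rho$ with data increasing to infinity on $\Sigma_\rho$. A comparison principle and the Keller--Osserman estimate finally give a solution in $\Omega$. Later work on measure data for more general potentials, such as \cite{BGT,BMN}, also relies on Green and Martin potentials.

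Here we work directly in $\Omega$. After cutting $h$ off and adding a large multiple of an explicit barrier, we have a global supersolution $\usup$. We solve \eqref{P} in $D_t$ with boundary values $\usup$. The difference between $\usup$ and this solution is nonnegative and vanishes on $\Sigma_t$, so its flux through $\Sigma_t$ has a sign. Two integrations turn this sign into \eqref{trace}.

Several ingredients are borrowed. Barriers behaving like $\delta^{\alpha_+}$ go back to \cite{MMP} and \cite[Lemma 2.8]{BMR}; ours is a variant of these. Absorbing the linear terms by a large multiple of a fixed function is the device of \cite[Proposition 3.4]{BMR}. Bandle and Pozio \cite{BP} add a barrier to an extension of the boundary datum in order to treat $C^{2+\gamma}$ data for $\mu<C_H(\Omega)$, and they identify the boundary values by a matching subsolution. Approximation by interior domains is used in \cite{MN,MM}. Our integrals over $\Sigma_s$ imitate the classical use of spherical means at an isolated singularity, as in \cite{BL}. The contribution of this note is to combine these tools so that the elementary Lemmas \ref{flux} and \ref{nonzero} replace the linear theory of \cite{MM}. The other results of \cite{MM}, such as those on non-tangential limits and on non-existence, are neither used nor reproved.

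Section \ref{s-linear} contains three lemmas on the linear operator. The nonlinear problem is solved in Section \ref{s-nonlinear}.

\section{Linear equation and normalised boundary trace}\label{s-linear}

\subsection{A barrier.}
Fix $p>N$, so that $W^{2,p}$ functions are of class $C^1$. Let $\rho>0$ be given. By \cite[Lemma 14.16]{GT} we can choose $k>0$ and then $r\in(0,\rho/2)$ such that $kr\le\alpha_+$ and
$$\delta\in C^2(\overline{\Omega_{2r}}),\qquad |\nabla\delta|=1,\quad|\Delta\delta|\le k\quad\text{in }\Omega_{2r}.$$
In this strip we write $\partial v:=\nabla v\cdot\nabla\delta$. We shall use two identities. For $\psi>0$,
\begin{equation}\label{div}
\Div\Big(\psi^2\nabla\frac w\psi\Big)=\psi\,\L_\mu w-w\,\L_\mu\psi .
\end{equation}
For $v\in C^1$ and $0<s<r$, the divergence theorem for $v\nabla\delta$ and the coarea formula give
\begin{equation}\label{coarea}
\frac d{ds}\int_{\Sigma_s}v\,dS=\int_{\Sigma_s}(\partial v+v\,\Delta\delta)\,dS.
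\end{equation}

Put $f(s):=s^{\alpha_+}e^{-ks}$, and let $\phi\in C^2(\Omega)$ be a positive function with $\phi=f(\delta)$ in $\Omega_r$.

\begin{lemma}\label{barrier}
In $\Omega_r$ we have $0\le-\L_\mu\phi\le3k\alpha_+\,\phi/\delta$.
\end{lemma}

\begin{proof}
We have $f'/f=\alpha_+/s-k$ and $f''/f=-\mu/s^2-2k\alpha_+/s+k^2$. Hence
$$-\frac{\L_\mu\phi}{\phi}=\frac{k\alpha_+}\delta+\Big(\frac{\alpha_+}\delta-k\Big)(k-\Delta\delta).$$
The two factors of the last term lie in $[0,\alpha_+/\delta]$ and $[0,2k]$ respectively.
\end{proof}

\subsection{Integrals over parallel surfaces.}
The next estimate is the main step. It is essential that its constant does not depend on $t$.

\begin{lemma}\label{flux}
Let $F\ge0$ be such that $F\phi\in L^1(\Omega_r)$, and put $\omega(s):=\int_{\Omega_s}F\phi\,dx$. Let $0<t<r$, and suppose that $w\in W^{2,p}(\Omega_{t,r})$ satisfies
$$w\ge0\quad\text{and}\quad-\L_\mu w\le F\quad\text{in }\Omega_{t,r},\qquad w=0\quad\text{on }\Sigma_t.$$
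Then, with $C=C(\mu,k,r)$, for every $\eps\in(t,r)$,
\begin{equation}\label{e-flux}
\frac1{\eps^{\alpha_-}}\int_{\Sigma_\eps}w\,dS\le C\eps^{2\alpha_+-1}\Big(\int_{\Sigma_r}w\,dS+\int_\eps^r\frac{\omega(s)}{s^{2\alpha_+}}\,ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $v:=w/\phi$ and $m(s):=\int_{\Sigma_s}v\,dS$. By \eqref{div} and Lemma \ref{barrier}, $\Div(\phi^2\nabla v)\ge-F\phi$. Integration over $\Omega_{t,s}$, for $t<s<r$, gives
$$f(s)^2\int_{\Sigma_s}\partial v\,dS\ \ge\ f(t)^2\int_{\Sigma_t}\partial v\,dS-\omega(s)\ \ge\ -\omega(s).$$
The second inequality holds because $v\ge0$ and $v=0$ on $\Sigma_t$, so that $\partial v\ge0$ there. Now \eqref{coarea} yields $m'+km\ge-\omega/f^2$. Multiplying by $e^{ks}$ and integrating over $(\eps,r)$, we get
$$m(\eps)\le e^{kr}\Big(m(r)+\int_\eps^r\frac{\omega(s)}{f(s)^2}\,ds\Big).$$
This implies \eqref{e-flux}, since $\int_{\Sigma_s}w\,dS=f(s)m(s)$ and $e^{-kr}s^{\alpha_+}\le f(s)\le s^{\alpha_+}$.
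\end{proof}

\subsection{Martin integrals do not have zero trace.}
This subsection serves only to show that the solution in Theorem \ref{main} is not identically zero. Let $\rho\in(0,\bar\rho]$. By definition, $G$ is the increasing limit of the Dirichlet Green functions $G_j$ of smooth domains $U_j\Subset\Omega_\rho$ exhausting $\Omega_\rho$; see, e.g., \cite[\S1]{Mu}. Two standard properties follow.

\smallskip
(G1) If $\theta\in C^2_c(\Omega_\rho)$, then $\theta(z)=-\int G(x,z)\,\L_\mu\theta(x)\,dx$.

\smallskip
(G2) Let $0<s<\delta(x_0)$. Let $v\in W^{2,p}_{\loc}(\Omega_\rho)$ be positive, and $\L_\mu$-superharmonic in $\Omega_s$. If $G(x_0,\cdot)\le v$ on $\Sigma_s$, then $G(x_0,\cdot)\le v$ in $\Omega_s$.

\smallskip
Indeed, (G1) holds for $G_j$ when $j$ is large. For (G2), identity \eqref{div} with $\psi=v$ shows that $G_j(x_0,\cdot)/v$ obeys the maximum principle in $U_j\cap\Omega_s$, and this quotient is at most $1$ on the boundary of that set. In both cases let $j\to\infty$.

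\begin{lemma}\label{nonzero}
If $\nu\in\M^+(\bdw)\setminus\{0\}$ and $h=\K_\mu^{\Omega_\rho}[\nu]$, then
$$\limsup_{\eps\to0}\frac1{\eps^{\alpha_-}}\int_{\Sigma_\eps}h\,dS>0.$$
\end{lemma}

\begin{proof}
If $\Omega_\rho$ is disconnected, we work in a component whose boundary is charged by $\nu$. Below, $\eps>0$ is small and the constants do not depend on $\eps$.

Let $g:=G(x_0,\cdot)$. Applying (G2) to a large multiple of $\phi$, we find that $g\le C\delta^{\alpha_+}$ near $\bdw$. Put
$$A_\eps:=\Omega_{\eps/2,2\eps},\qquad V_\eps(z):=\int_{A_\eps}G(x,z)\,dx.$$
The function $V_\eps\in W^{2,p}_{\loc}(\Omega_\rho)$ is positive, and $-\L_\mu V_\eps=\mathbf 1_{A_\eps}\ge0$. Fix $\eta\in C_c^\infty(\frac12,2)$ with $\eta(1)=1$, and let $\theta:=\eta(\delta/\eps)$. Then $|\L_\mu\theta|\le C\eps^{-2}\mathbf 1_{A_\eps}$, so (G1) gives $1\le C\eps^{-2}V_\eps$ on $\Sigma_\eps$. Therefore
$$g\le C\eps^{\alpha_+-2}\,V_\eps$$
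on $\Sigma_\eps$, and by (G2) the same inequality holds in $\Omega_\eps$. Divide it by $g(z)$ and let $z\to y\in\bdw$. By \eqref{Martin},
$$1\le C\eps^{\alpha_+-2}\int_{A_\eps}K(x,y)\,dx.$$
Since $\alpha_+-2=-1-\alpha_-$, integration with respect to $\nu$ gives
$$0<\nu(\bdw)\le\frac C{\eps^{1+\alpha_-}}\int_{\eps/2}^{2\eps}\int_{\Sigma_s}h\,dS\,ds .$$
If $\int_{\Sigma_s}h\,dS$ were $o(s^{\alpha_-})$, the right-hand side would tend to zero with $\eps$.
\end{proof}

\section{Solutions of the nonlinear equation}\label{s-nonlinear}

\subsection{Preliminaries.}
We need the classical monotone iteration \cite{Sa} in a domain where the potential is bounded. It requires no condition on $\mu$. The linear $W^{2,p}$ theory used here can be found in \cite[Chapter 9]{GT}.

\begin{lemma}\label{iteration}
Let $0<t<r$, and let $\usup\in C^2(\overline{D_t})$ be nonnegative with $-\L_\mu\usup+\usup^q\ge0$. Then there is $u_t\in W^{2,p}(D_t)$ such that
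$$-\L_\mu u_t+u_t^q=0\quad\text{and}\quad0\le u_t\le\usup\quad\text{in }D_t,\qquad u_t=\usup\quad\text{on }\Sigma_t.$$
\end{lemma}

\begin{proof}
Take $\lambda>0$ so large that $\Phi(x,\tau):=(\lambda+\mu\delta(x)^{-2})\tau-\tau^q$ is nondecreasing in $\tau\in[0,\max\usup]$ for all $x\in D_t$. Starting from $v_0=\usup$, solve
$$(-\Delta+\lambda)v_{j+1}=\Phi(x,v_j)\quad\text{in }D_t,\qquad v_{j+1}=\usup\quad\text{on }\Sigma_t.$$
Since $\Phi(x,0)=0$ and $(-\Delta+\lambda)\usup\ge\Phi(x,\usup)$, the maximum principle gives $0\le v_{j+1}\le v_j$ by induction. The sequence is bounded in $W^{2,p}(D_t)$, and its limit is $u_t$.
\end{proof}

\subsection{Existence.}

\begin{proof}[Proof of Theorem \ref{general}]
\emph{Step 1: a supersolution.} Take $\chi\in C^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ in $\Omega_r$ and $\chi=0$ in $D_{2r}$. For $M>0$ put
$$\usup:=\chi h+M\phi\in C^2(\Omega).$$
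In $\Omega_r$ we have $-\L_\mu\usup=-M\L_\mu\phi\ge0$. On the compact set $\Omega\setminus\Omega_r$,
$$-\L_\mu\usup+\usup^q\ge-C(1+M)+cM^q,$$
where $C,c>0$ do not depend on $M$. As $q>1$, we can fix $M$ so that $-\L_\mu\usup+\usup^q\ge0$ in all of $\Omega$.

\smallskip
\emph{Step 2: a solution.} For $0<t<r$ let $u_t$ be given by Lemma \ref{iteration}. Since $0\le u_t\le\usup$, interior estimates provide a sequence $t_j\to0$ along which $u_t$ converges locally uniformly to a solution $u\in C^2(\Omega)$ of \eqref{P}. It satisfies $0\le u\le\usup$; in particular $u\le h+M\delta^{\alpha_+}$ in $\Omega_r$.

\smallskip
\emph{Step 3: the trace.} The function $w_t:=\usup-u_t$ is nonnegative and vanishes on $\Sigma_t$. In $\Omega_{t,r}$,
$$-\L_\mu w_t=-M\L_\mu\phi+u_t^q\le F:=-M\L_\mu\phi+\usup^q.$$
By Lemma \ref{barrier},
$$0\le F\phi\le C\big(\delta^{2\alpha_+-1}+h^q\delta^{\alpha_+}+1\big)\quad\text{in }\Omega_r,$$
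and the right-hand side is integrable by the hypothesis on $h$. Apply Lemma \ref{flux} to $w_{t_j}$, use $w_{t_j}\le\usup$ on $\Sigma_r$, substitute $s=\eps\tau$, and let $j\to\infty$. For every $\eps\in(0,r)$ we obtain
$$\frac1{\eps^{\alpha_-}}\int_{\Sigma_\eps}(\usup-u)\,dS\le C\eps^{2\alpha_+-1}+C\int_1^{r/\eps}\frac{\omega(\eps\tau)}{\tau^{2\alpha_+}}\,d\tau .$$
The function $\omega$ is bounded, $\omega(0+)=0$, and $2\alpha_+>1$. By dominated convergence the right-hand side tends to zero as $\eps\to0$. Finally, $|u-h|\le(\usup-u)+M\phi$ in $\Omega_r$, and $\eps^{-\alpha_-}\int_{\Sigma_\eps}\phi\,dS\le C\eps^{2\alpha_+-1}\to0$. This proves \eqref{trace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{general} to $h=\K_\mu^{\Omega_\rho}[\nu]$. Then \eqref{trace} says that $\mathrm{tr}^*_{\bdw}(u)=\nu$. By \eqref{trace} and Lemma \ref{nonzero}, $u\not\equiv0$. Since $u\ge0$ and $\Delta u=(u^{q-1}-\mu\delta^{-2})u$ with a locally bounded coefficient, the strong maximum principle gives $u>0$ in $\Omega$.
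\end{proof}

\subsection{Subcritical exponents.}

\begin{proof}[Proof of Corollary \ref{subcritical}]
Let $\rho\in(0,\bar\rho]$ and $h=\K_\mu^{\Omega_\rho}[\nu]$. It is enough to show that $h\in L^q_{\delta^{\alpha_+}}(\Omega_{r/2})$. We can then apply Theorem \ref{general} to the restriction of $h$ to $\Omega_{r/2}$ and conclude as above.

Put $\psi:=\delta^{\alpha_+}e^{k\delta}$. The computation in Lemma \ref{barrier}, with the sign of $k$ reversed, gives
$$\frac{\L_\mu\psi}{\psi}=\frac{k\alpha_+}{\delta}+\Big(\frac{\alpha_+}{\delta}+k\Big)(k+\Delta\delta)\ge0\quad\text{in }\Omega_r.$$
By \eqref{div}, $v:=h/\psi$ satisfies $\Div(\psi^2\nabla v)\le0$. Integration over $\Omega_{s,r}$ gives $\int_{\Sigma_s}\partial v\,dS\ge-Cs^{-2\alpha_+}$. Thus $m(s):=\int_{\Sigma_s}v\,dS$ satisfies $m'+km\ge-Cs^{-2\alpha_+}$, whence $m(s)\le Cs^{1-2\alpha_+}$. In other words,
$$\int_{\Sigma_s}h\,dS\le Cs^{\alpha_-},\qquad 0<s<r.$$
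For $x\in\Omega_{r/2}$ let $B$ be the ball of radius $\delta(x)/2$ centred at $x$. By scaling, Harnack's inequality holds in $B$ with a constant independent of $x$. Hence
$$h(x)\le C\delta(x)^{-N}\int_Bh\le C\delta(x)^{-(N-1-\alpha_-)}.$$
Combining the last two estimates, we find
$$\int_{\Omega_{r/2}}h^q\delta^{\alpha_+}dx\le C\int_0^{r/2}s^{1-(q-1)(N-1-\alpha_-)}\,ds.$$
The integral on the right is finite exactly when $q<q_{\mu,c}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} A. Ancona, \emph{Negatively curved manifolds, elliptic operators, and the Martin boundary}, Ann. of Math. (2) \textbf{125} (1987), 495--536.

\bibitem{BMR} C. Bandle, V. Moroz and W. Reichel, \emph{`Boundary blowup' type sub-solutions to semilinear elliptic equations with Hardy potential}, J. Lond. Math. Soc. (2) \textbf{77} (2008), 503--523; arXiv:0708.1155.

\bibitem{BP} C. Bandle and M. A. Pozio, \emph{Positive solutions of semilinear elliptic problems with a Hardy potential}, arXiv:1803.08397.

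\bibitem{BGT} G. Barbatis, K. T. Gkikas and A. Tertikas, \emph{Heat and Martin kernel estimates for Schr\"odinger operators with critical Hardy potentials}, arXiv:2207.04667.

\bibitem{BMN} M. Bhakta, M. Marcus and P.-T. Nguyen, \emph{Boundary value problems for semilinear Schr\"odinger equations with singular potentials and measure data}, arXiv:2110.07445.

\bibitem{BL} H. Brezis and P.-L. Lions, \emph{A note on isolated singularities for linear elliptic equations}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 263--266.

\bibitem{FMT} S. Filippas, L. Moschini and A. Tertikas, \emph{Sharp two-sided heat kernel estimates for critical Schr\"odinger operators on bounded domains}, Comm. Math. Phys. \textbf{273} (2007), 237--281.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

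\bibitem{GV} K. T. Gkikas and L. V\'eron, \emph{Boundary singularities of solutions of semilinear elliptic equations with critical Hardy potentials}, Nonlinear Anal. \textbf{121} (2015), 469--540.

\bibitem{MMP} M. Marcus, V. J. Mizel and Y. Pinchover, \emph{On the best constant for Hardy's inequality in $\R^n$}, Trans. Amer. Math. Soc. \textbf{350} (1998), 3237--3255.

\bibitem{MM} M. Marcus and V. Moroz, \emph{Moderate solutions of semilinear elliptic equations with Hardy potential under minimal restrictions on the potential}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018), 39--64; arXiv:1603.09265.

\bibitem{MN} M. Marcus and P.-T. Nguyen, \emph{Moderate solutions of semilinear elliptic equations with Hardy potential}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{34} (2017), 69--88.

\bibitem{MV} M. Marcus and L. V\'eron, \emph{Nonlinear Second Order Elliptic Equations Involving Measures}, De Gruyter, 2014.

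\bibitem{Mu} M. Murata, \emph{On construction of Martin boundaries for second order elliptic equations}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 585--627.

\bibitem{Sa} D. H. Sattinger, \emph{Monotone methods in nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{21} (1972), 979--1000.

\end{thebibliography}

\end{document}
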